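\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{algo}{Algorithm}
\newtheorem*{ques}{Question}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Decoding Rauzy Induction for Linear Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fickenscher showed that the permutation of an exchange of $n$ intervals can be computed from the matrices of about $\log_2 n$ complete stretches of Rauzy induction, and asked whether the same can be done for linear involutions. We show that it can: $\log_2(n-2)+4$ complete stretches suffice, which is optimal up to an additive constant. When only the matrices of Zorich's acceleration are known, $4n+6$ complete stretches suffice and the decoding takes polynomially many operations. When flips are allowed, we show that even the whole infinite sequence of Rauzy matrices can fail to determine the initial data.
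\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear involution} on $n$ letters \cite{DN} is built from two copies of an interval. Together the copies are cut into $2n$ subintervals, matched in $n$ pairs of equal length, and each pair is named by a letter. A point is carried isometrically to the other member of its pair, and then to the other copy of the interval. As in \cite{BL}, the isometry is a translation when the two subintervals lie in different copies and a reflection when they lie in the same copy. A letter with the opposite behaviour is a \emph{flip}. Flips are excluded unless we say otherwise.

The order of the subintervals is recorded by a \emph{generalized permutation}, a table with two rows in which every letter occurs twice. Its \emph{inverse} is obtained by exchanging the rows. Interval exchange transformations (IETs) are the case in which every letter occurs once in each row. Linear involutions play for quadratic differentials the part that IETs play for Abelian ones.

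Rauzy induction \cite{Rauzy,DN,BL} compares the two rightmost subintervals and shortens the interval by the length of the shorter one. The longer is the \emph{winner}, the shorter is the \emph{loser}, and the matrix of the step records just these two letters. A stretch of steps is \emph{complete} if every letter wins in it, and \emph{$C$-complete} if it splits into $C$ complete stretches.

Bufetov asked whether the matrices of an IET determine its permutation. Veech \cite{Veech10} proved that the infinite sequence does, and Fickenscher \cite{F17} extended this to sequences of products of consecutive matrices. Fickenscher \cite{F23} then found an effective version: the Rauzy or Zorich matrices of a $C$-complete stretch determine the permutation, by an explicit algorithm, once $C\ge\log_2(n+1)-1$, and this bound is sharp. That paper ends with the following problem.

\begin{ques}[Fickenscher]
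Can the matrices of a linear involution be decoded effectively as well?
\end{ques}

For an IET, the side on which a step is made tells us which occurrence of the loser is moved and in which row it lands. For a linear involution it tells us neither. Running the induction backwards therefore involves choices, and it is not clear that even the infinite sequence rules out all but one. Our first result answers the question, with the same leading term as for IETs.

\begin{main}\label{M1}
Let $n\ge3$ and $C\ge\log_2(n-2)+4$. The matrices of a $C$-complete stretch of Rauzy induction on a linear involution with $n$ letters determine its generalized permutation up to inverse. An explicit algorithm computes it.
\end{main}

No irreducibility is assumed, and we need not be told whether the map is an IET. The examples of \cite{F23} show that the bound cannot be lowered by more than $5$. A linear involution with Keane's property can be induced forever with all lengths tending to zero \cite[Section 4]{BL}. Each letter then wins infinitely often, so the theorem applies to every long enough initial stretch.

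Zorich's acceleration \cite{Zorich} multiplies together consecutive matrices with the same winner, and so forgets the order of the losers. The proof of Main Theorem \ref{M1} cannot cope with this loss (Example \ref{EX_UNMARKED}), but a different method does.

\begin{main}\label{M2}
Let $n\ge3$ and $C\ge4n+6$. The Zorich matrices of a $C$-complete stretch of induction on a linear involution with $n$ letters determine its generalized permutation up to inverse. It can be computed with a number of arithmetic operations polynomial in $n$ and in the number of matrices.
\end{main}

We do not know whether a logarithmic bound holds here, as it does when one compares IETs only. Our last result shows that flips must be excluded.

\begin{main}\label{M3}
There are two linear involutions with flips, on five letters, that have the same infinite sequence of Rauzy matrices, in which every letter wins infinitely often, but have different numbers of flips.
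\end{main}

\subsection{Outline of Paper}

Section \ref{SEC_DEF} sets up the induction in the one-line notation of Avila and Resende \cite{AR}. Section \ref{SEC_RAUZY} proves Main Theorem \ref{M1}. Reading the path backwards, and showing that each complete stretch changes the amount of ambiguity by a factor of two, are ideas from \cite{F23}. The new difficulty is a kind of step, impossible for two IETs, that rearranges the ambiguity without increasing it. We control these steps with a potential function.

Section \ref{SEC_ZORICH} proves Main Theorem \ref{M2}, using the antisymmetric matrix of \cite{AR} and a degenerate form of Veech's suspension data \cite{Veech82}. Comparing two such matrices through a row of constant sign is an idea from \cite{F17}. Section \ref{SEC_SHARP} discusses the lower bound and proves Main Theorem \ref{M3}.

\section{Definitions}\label{SEC_DEF}

Fix an alphabet $\AAA$ with $n\ge3$ letters. Let $e_a$, $a\in\AAA$, be the standard basis of $\mathbb{R}^\AAA$, let $\one=\sum_a e_a$, and put $|x|=\one\cdot x$.

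\subsection{Rauzy Induction on Words}

\begin{defi}
An \emph{unmarked word} is a word in which each letter of $\AAA$ occurs exactly twice. A \emph{marked word} is an unmarked word together with one extra symbol $*$, the \emph{marker}, which has at least two letters on each side.
\end{defi}

We encode a generalized permutation by writing its bottom row from right to left, then the marker, then its top row from left to right. The two rows of a linear involution have equal total length, so neither is a single letter, and the result is a marked word. Taking the inverse reverses the word.

\begin{defi}
Consider a word whose first and last letters differ. In a \emph{move of type $0$} the last letter $w$ is the winner and the first letter $\ell$ is the loser. The other occurrence of $w$ is called the \emph{twin}. The move deletes the first letter and inserts $\ell$ immediately before the twin. A \emph{move of type $1$} is the mirror image: the first letter wins, and the last letter is deleted and inserted immediately after the twin. A move on a marked word is allowed only if the result is a marked word. The matrix of the move is $\Theta=I+e_we_\ell^T$. A \emph{path} is a sequence of consecutive moves.
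\end{defi}

On marked words this is the Rauzy induction of \cite{BL}; see \cite[Section 3.1]{AR}. The old and new lengths satisfy $\lambda=\Theta\lambda'$. We do not require that a word admit lengths. Two facts will be used constantly.

\begin{itemize}
\item[(P1)] After a move the winner is still at its end of the word. So the next move either has the same type and the same winner, or has the other type and has the previous winner as its loser.
\item[(P2)] A move of known type can be undone. For type $0$, take the letter just before the twin and put it in front.
\end{itemize}

By (P1), the matrices of a path determine all of its types once one type is known. Reversing the words exchanges the two types and keeps the matrices. We therefore always assume that the first move has type $0$. Uniqueness under this convention is the same as uniqueness up to inverse.

\subsection{Zorich Induction}

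As in \cite{F23}, a \emph{Zorich move} is any nonempty sequence of consecutive moves of one type. Its matrix is the product $I+e_wv^T$, where $w$ is the winner and $v_b$ counts the losses of $b$. The Zorich matrices of a path determine its sequence of winners, with multiplicity. They therefore determine the types and the ways in which the path splits into complete subpaths.

\subsection{Vectors and Covectors}

Along a path we let \emph{vectors} evolve by $x=\Theta x'$ and \emph{covectors} by $r'=\Theta^Tr$. So a move replaces $x_w$ by $x_w-x_\ell$ and $r_\ell$ by $r_\ell+r_w$. Both rules are invertible, and $r\cdot x$ stays constant. The next lemma is a variant of \cite[Section 1.2.4]{MMY}.

\begin{lemm}\label{LEM_POS}
If a path contains $2n$ consecutive complete subpaths, then every entry of the product of its matrices is at least $4$.
\end{lemm}

\begin{proof}
Row $b$ of the product is the final value of the covector that starts as $e_b$. Let $r$ be a nonzero nonnegative covector. Its entries never decrease, and a complete subpath at least doubles $|r|$.

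If the support of $r$ is not $\AAA$, then it grows during any two consecutive complete subpaths. Otherwise a letter outside the support wins in the first and a letter inside it wins in the second. Somewhere a winner outside is then followed by a winner inside, and by (P1) the former loses to the latter and joins the support.

Thus the first two subpaths give $|r|\ge4$, and the other $2n-2$ turn each $e_c$ into a covector with all entries at least $1$. The lemma follows by linearity.
\end{proof}

\section{Main Result for Rauzy Matrices}\label{SEC_RAUZY}

\subsection{Cores}

Let $W\ne V$ be two words, both marked or both unmarked, that start paths with the same matrices and types. We keep the names $W$ and $V$ as the words evolve. By (P2) they stay distinct. At each moment write
\[
W=XHY,\qquad V=XKY,
\]
where $X$ is the longest common prefix and $Y$ is the longest common suffix. We call $H$ and $K$ the \emph{cores}. They are rearrangements of each other, of length at least two, with different first symbols and different last symbols. A letter is \emph{hidden} if it occurs in the cores. Whenever a move is made, $X$ and $Y$ are nonempty. In particular a hidden winner occurs exactly once in each core.

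\begin{lemm}\label{LEM_MOVE}
A move of type $0$ with winner $w$ and loser $\ell$, where $X=\ell X'$, is of one of three kinds.
\begin{itemize}
\item \emph{Neutral:} $w$ is not hidden. The cores do not change.
\item \emph{Growing:} $w$ is hidden, and the first symbols of the cores are not $w$ and $\ell$ in some order. Then $\ell$ is inserted before $w$ in both cores, $X$ becomes $X'$, and $Y$ does not change.
\item \emph{Sliding:} one core, say $H$, begins with $w$, and the other begins with $\ell$. Then $H$ and $Y$ do not change and $X$ becomes $X'\ell$. In $K$ the first letter is deleted and $\ell$ is inserted before $w$. We say that the move \emph{fixes} $H$.
\end{itemize}
In all cases the last symbols of the cores do not change. The mirror statements hold for type $1$.
\end{lemm}

\begin{proof}
If $w$ is not hidden, the move makes the same changes outside the cores in both words. Otherwise the new words are $X'H^+Y$ and $X'K^+Y$, where the superscript means that $\ell$ is inserted before $w$. The last symbols of $H^+$ and $K^+$ are those of $H$ and $K$. Their first symbols agree only if, up to naming, $H$ begins with $w$ and $K=\ell K_1$. In that case $H^+=\ell H$ and $K^+=\ell K_1^+$. The word $K_1^+$ does not begin with $w$, so the new cores are $H$ and $K_1^+$.
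\end{proof}

Hence no letter ever leaves the cores, and a letter that is hidden twice never wins again.

\subsection{Runs}

Throughout this subsection $\gamma$ is a complete subpath at whose end no letter is hidden twice. A move of $\gamma$ with a hidden winner is then sliding if its loser is hidden, and growing otherwise. If there were no sliding moves, $\gamma$ would at least double the number of hidden letters. We show that they cost at most $3$.

A \emph{block} is a maximal sequence of consecutive moves of $\gamma$ with the same winner. A \emph{run} is a maximal sequence of consecutive moves of $\gamma$ with hidden winners. Each run is a union of blocks. By (P1), each block of a run after the first begins with a sliding move.

A letter is \emph{fresh} if it was hidden at the start of $\gamma$ and has not yet won in $\gamma$. The four \emph{ends} are the first and last symbols of $H$ and $K$. Let $f\in\{0,\dots,4\}$ count the ends that are fresh, and put
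\[
\phi=\lceil f/2\rceil .
\]
For a given run we use the following notation.
\begin{itemize}
\item $u_1,\dots,u_m$ are the winners of its blocks.
\item $g$ is the number of distinct letters among them that are fresh when the run starts.
\item $k$ is the number of its growing moves.
\item $f,\phi$ are the values before the run, and $f',\phi'$ are the values after it.
\end{itemize}

\begin{lemm}\label{LEM_ROLE}
If a block begins with a sliding move that fixes $H$, then all later sliding moves of the same run fix $H$.
\end{lemm}

\begin{proof}
Say the block has type $0$ and winner $w$. After a growing move, or a sliding move that fixes $H$, the letter $w$ is preceded in $K$ by the loser. So no move of the block can fix $K$.

When the block starts, $w$ is first in $H$, hence not last in $H$. This remains true through the block. If the run has a next block, it begins with a sliding move of type $1$ with loser $w$. Then $w$ must be last in $K$, so that move fixes $H$. Now use induction on the blocks.
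\end{proof}

When $m\ge2$, we assume by symmetry that the second block has type $0$ and that its first move fixes $H$. At the start of the second block,
\begin{equation}\label{EQ_ENDS}
\begin{gathered}
H\text{ begins with }u_2\text{ and }K\text{ begins with }u_1;\\
\text{if }m\ge3,\text{ then }H\text{ ends with }u_3\text{ and }K\text{ ends with }u_2.
\end{gathered}
\end{equation}
From then until the end of the run, $H$ changes only by the insertion of newly hidden letters, and these are not fresh. Each $u_i$ with $i\ge2$ is an end of $H$ when its block begins. So the fresh winners are among $u_1,u_2,u_3$, and the first symbol of $H$ is not fresh after the run. If $m\ge3$, neither is its last symbol. Thus
\begin{equation}\label{EQ_THREE}
g\le3\quad\text{and}\quad\phi'\le1\qquad\text{if }m\ge3 .
\end{equation}

\begin{lemm}\label{LEM_FIRST}
Every run satisfies $g-k+\phi'\le3$. If $k=0$, then $g\le2$.
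\end{lemm}

\begin{proof}
Let $k\ge1$. If $m\le2$, then $g-k\le1$ and $\phi'\le2$. If $m\ge3$, use \eqref{EQ_THREE}.

Let $k=0$. By Lemma \ref{LEM_ROLE} all moves of the run fix the same core, and every winner is one of its two ends. So $g\le2$. If $m=1$, then $g\le1$. If $m\ge2$, both ends of that core have won, so $\phi'\le1$.
\end{proof}

\begin{lemm}\label{LEM_LATER}
Every run other than the first run of $\gamma$ satisfies $k\ge1$ and $g-k\le\phi-\phi'$.
\end{lemm}

\begin{proof}
The run is preceded by a neutral move, whose winner $u_0$ is not hidden. By (P1) the first move of the run has loser $u_0$, so it is growing. A growing move puts its loser next to $u_1$ in both cores, on the side that prevents the next move of the block from sliding. So the whole first block is growing. In particular $k\ge1$, and any end that is fresh after the first block was the same end before it.

\emph{Claim. Suppose that $m\ge2$, $k=1$ and $u_1$ is fresh. Then after the run neither core begins with a fresh letter. If $m\ge3$, no end is fresh.}

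The first block is a single move of type $1$, which inserts $u_0$ after $u_1$ in both cores. All later moves of the run are sliding and fix $H$. By \eqref{EQ_ENDS}, the second block starts with $K=u_1u_0\cdots$. Also $u_2\ne u_0$, because $u_0$ is not first in $H$. So after the first move of the second block, $K$ begins with $u_0$.

At this moment the full words do not begin with $u_0$. If they did, Lemma \ref{LEM_MOVE} would give $X=u_1u_0\cdots$ at the start of the run, so that $W=u_1u_0\cdots u_0$ then. Undoing a move of type $0$ leaves such a word unchanged. Hence $u_1$ was the first letter of $W$ when the block of $u_0$ began. That block is not the first block of $\gamma$, since there is an earlier run. By (P1) the block before it was won by $u_1$, contrary to freshness.

It follows that the second block has only one move, since another would need loser $u_0$. The cores now begin with $u_2$ and $u_0$, and neither is fresh. This proves the claim for $m=2$.

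Let $m\ge3$. Then $u_3$ is the first letter of the words, so $u_3\ne u_0$. Also $u_3\ne u_1$, because $u_1$ is not last in $H$. Now $K$ ends with $u_1u_2$, so after the first move of the third block it ends with $u_1$. A further move of type $1$ in the run would need loser $u_1$, but the occurrence of $u_1$ outside the cores lies in $X$. A further move of type $0$ would have loser $u_3$, whereas $K$ begins with $u_0$. So the run is over, and its ends are $u_2,u_0,u_3,u_1$. None is fresh, and the claim is proved.

\emph{Case $m=1$.} Here $g\le1\le k$ and $f'\le f$.

\emph{Case $m=2$.} At the start of the run the cores begin with $u_1$ and $u_2$, and exactly $g$ of these are fresh. The number of fresh last symbols does not increase during the run. After it, at most one first symbol is fresh. Thus $f'\le f-g+1$. If $g=0$, then $g-k\le-1\le\phi-\phi'$. If $1\le g\le k$, then $g-k\le0\le\phi-\phi'$. Otherwise $g=2$ and $k=1$, and the claim gives $f'\le f-2$, so $\phi-\phi'\ge1$.

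\emph{Case $m\ge3$.} Here $\phi'\le1$. By \eqref{EQ_ENDS} we have $f\ge g$, and $f\ge g+1$ if $u_2$ is fresh. If $g=0$, then $g-k\le-1\le\phi-\phi'$. If $1\le g\le k$, then $\phi\ge1\ge\phi'$. The remaining possibilities are these.
\begin{itemize}
\item $g=k+1$ and $u_2$ is fresh. Then $f\ge3$, so $\phi-\phi'\ge1$.
\item $g=k+1$ and $u_2$ is not fresh. Then $k=1$ and $u_1,u_3$ are fresh. So $\phi\ge1$, and $\phi'=0$ by the claim.
\item $g=3$ and $k=1$. Then $\phi=2$, and $\phi'=0$ by the claim.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{PROP_DOUBLE}
Let $h$ and $h'$ be the numbers of hidden letters before and after $\gamma$. Then $h'\ge2h-3$. If $h\ge3$, then $h'>h$.
\end{prop}

\begin{proof}
Sum over the runs of $\gamma$. Completeness gives $\sum g=h$, and $\sum k=h'-h$. Neutral moves do not change $\phi$. Applying Lemma \ref{LEM_FIRST} to the first run and Lemma \ref{LEM_LATER} to the others, we get $\sum(g-k)\le3$, which is the first assertion. If $h'=h$, then there is only one run and it has $k=0$, so $h=g\le2$.
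\end{proof}

\subsection{Main Theorem and Proof}

\begin{theo}\label{THM_RAUZY}
Let $C\ge\log_2(n-2)+4$. At most one marked word, and at most one unmarked word, starts a $C$-complete path with given Rauzy matrices and types.
\end{theo}

\begin{proof}
Suppose that $W\ne V$ both do, and split the path into complete subpaths $\gamma_1,\dots,\gamma_C$. Every letter wins in $\gamma_C$, so no letter is hidden twice at the end of $\gamma_{C-1}$. For $0\le j\le C-1$, let $h_j$ be the number of hidden letters after $\gamma_1\cdots\gamma_j$. Then $1\le h_0\le h_1\le\dots\le h_{C-1}\le n$. Note that $C\ge4$. We first show that $h_3\ge4$.

If $h_0=1$, the cores are $a*$ and $*a$ for some letter $a$. So the marker is last in one core and first in the other. This excludes sliding moves and is preserved by the other moves. Hence $h_1\ge2$ and $h_2\ge4$.

Let $h_0\ge2$. If $h_2=2$, then the set of hidden letters is constant along $\gamma_1\gamma_2$. A letter that is not hidden wins in $\gamma_1$, and a hidden letter wins in $\gamma_2$. Somewhere a neutral move is therefore followed by a move with a hidden winner. By (P1) the latter is growing, a contradiction. So $h_2\ge3$, and $h_3\ge4$ by Proposition \ref{PROP_DOUBLE}.

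The same proposition gives $h_{j+1}-3\ge2(h_j-3)$. Therefore
\[
n\ge h_{C-1}\ge2^{C-4}+3\ge n+1,
\]
which is absurd.
\end{proof}

\subsection{The Algorithm}

A \emph{pattern} is a pair of strings $(X,Y)$ such that no letter occurs more than twice in $XY$. An unmarked word \emph{fits} it if the word has the form $XMY$, with $M$ possibly empty. Every pattern is fitted by some word.

\begin{algo}\label{ALG_RAUZY}
The input is the list $(w_1,\ell_1),\dots,(w_N,\ell_N)$ of winners and losers of a path on marked words, together with its types.
\begin{enumerate}
\item Let $\SSS_N$ consist of the pattern $(\ell_N,w_N)$ if move $N$ has type $0$, and of $(w_N,\ell_N)$ otherwise.
\item For $j=N-1,\dots,1$, form $\SSS_j$ by applying the following rules to each $(X,Y)\in\SSS_{j+1}$. They are stated for type $0$ and are mirrored for type $1$. Put $w=w_j$ and $\ell=\ell_j$. The string $Y$ ends with $w$, and ``twin'' refers to the other occurrence of $w$.
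\begin{enumerate}
\item If $\ell$ immediately precedes the twin inside $X$, inside $Y$, or (when $XY$ has length $2n$) inside $XY$, move this $\ell$ to the front of $X$ and output the result.
\item If the twin does not occur in $XY$, or is the first letter of $Y$, output $(\ell X,Y)$.
\item If the twin does not occur in $XY$ and $X=X'\ell$, output $(\ell X'w,Y)$.
\end{enumerate}
Discard any output in which a letter occurs three times.
\item Take a word that fits a pattern of $\SSS_1$. Try each position for the marker, and return the marked word that starts the given path.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Uniqueness is Theorem \ref{THM_RAUZY}. For the algorithm, we claim that an unmarked word starts moves $j,\dots,N$ if and only if it fits a pattern of $\SSS_j$. This is clear for $j=N$.

A word $XMY$ is the result of a move of type $0$ with winner $w$ and loser $\ell$ exactly when $\ell$ immediately precedes the twin. Rule (a) undoes the move when neither of these two occurrences lies in $M$. Rule (b) does so when this $\ell$ lies in $M$, and rule (c) when only the twin lies in $M$. The claim follows by descending induction.

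By Theorem \ref{THM_RAUZY} for unmarked words, exactly one word fits a pattern of $\SSS_1$. By the same theorem for marked words, exactly one position of the marker works.
\end{proof}

A pattern has two surviving outputs only through rules (b) and (c). Each of these outputs has one more doubled letter than the pattern had, and no rule lowers the number of doubled letters. So $\SSS_j$ has at most $2^n$ elements, however long the path is.

\begin{exam}
For two moves of type $0$ with the same winner $w$ and loser $\ell$, we get $\SSS_2=\{(\ell,w)\}$ and $\SSS_1=\{(\ell\ell,w),(\ell w,w)\}$. Either the two occurrences of $\ell$ lose in turn, or one occurrence loses twice. Only the second can happen for an IET.
\end{exam}

\section{Main Result for Zorich Matrices}\label{SEC_ZORICH}

The argument of the previous section made no essential use of the marker. For Zorich matrices, any proof must use it.

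\begin{exam}\label{EX_UNMARKED}
Apply to the unmarked words $abcabc$ and $aabbcc$ three moves of type $0$, one of type $1$, one of type $0$ and four of type $1$. Both words return to themselves, and the four winners are $c,b,c,a$. The losers are
\[
aba,\ c,\ b,\ cbcb\qquad\text{and}\qquad aab,\ c,\ b,\ ccbb .
\]
Repeating this loop gives the same Zorich matrices forever, with every letter winning infinitely often.
\end{exam}

\subsection{Coordinates}

Let $a_1\cdots a_{2n}$ be the letters of a marked word. Put
\[
\xi_j=e_{a_1}+\dots+e_{a_j}-\one\in\{-1,0,1\}^\AAA\qquad(0\le j\le2n),
\]
and let $\mu=\xi_j$, where $j$ is the number of letters before the marker. Given $x\in\mathbb{R}^\AAA$, we say that the occurrence $a_j$ has \emph{endpoints} $\xi_{j-1}\cdot x$ and $\xi_j\cdot x$, and that the marker is at $\mu\cdot x$. The numbers $\xi_j\cdot x$ with $1\le j\le2n-1$ are the \emph{cuts} of $x$. If $x$ is positive, the occurrences are intervals that tile $[-|x|,|x|]$ in order.

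If $a$ occupies positions $i<j$, let row $a$ of the matrix $\Omega$ be
\[
\xi_i+\xi_{j-1}=\xi_{i-1}+\xi_j .
\]
So $(\Omega x)_a$ is a sum of two cuts. It is also the sum of the midpoints of the two occurrences of $a$. Up to sign, $\Omega$ is the matrix used in \cite{AR}. It is antisymmetric, because
\[
x\cdot\Omega x=\tfrac12\sum_{j=1}^{2n}\big((\xi_j\cdot x)^2-(\xi_{j-1}\cdot x)^2\big)=0 .
\]

\begin{lemm}\label{LEM_TRANSPORT}
Consider a move with winner $w$. Let $x$ evolve as a vector, and put $\delta=(\Omega x)_w$.
\begin{enumerate}
\item The losing occurrence is translated by $\delta$. All other occurrences of letters different from $w$ keep their endpoints.
\item One cut has $\delta$ added to it, and the other cuts do not change.
\item Both $\mu$ and $\Omega x$ evolve as covectors.
\item If $x$ is positive, then $\delta>0$ for type $0$ and $\delta<0$ for type $1$.
\end{enumerate}
\end{lemm}

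\begin{proof}
Reversing the word negates all endpoints and $\Omega$, so it is enough to treat type $0$. Let the twin be in position $i\ge2$. Write $y_j$ and $y_j'$ for the values of $\xi_j\cdot x$ before and after the move. Then $\delta=y_{i-1}+y_{2n}=y_{i-1}-y_0$, which gives (4). Since $x_w'=x_w-x_\ell$ and $|x'|=|x|-x_\ell$, we have
\[
y_j'=y_{j+1}\ \ (j\le i-2),\qquad y_{i-1}'=y_1+\delta,\qquad y_j'=y_j\ \ (i\le j\le2n-1).
\]
In particular $y'_{i-2}=y_0+\delta$. This proves (1) and (2), and shows that the marker stays where it is. As $x$ is arbitrary, $\mu$ evolves as a covector. The entry $(\Omega x)_w=y_i+y_{2n-1}$ does not change. By (1), the entry $(\Omega x)_\ell$ increases by $\delta$ and the other entries do not change. This proves (3).
\end{proof}

Now fix the matrices and types of $N$ Zorich moves forming a $C$-complete path, with $C\ge4n+6$. \emph{Time} $i$ means the moment after the $i$th Zorich move, and time $0$ is the start. Vectors and covectors can be carried from one time to another using only the given matrices. Split the path into complete subpaths $\gamma_1,\dots,\gamma_C$. Each contains a change of winner, and so contains a time.

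Suppose that $a$ wins the next move. Put
\begin{equation}\label{EQ_Z}
z=\one\ \text{ for type }0,\qquad z=e_a-\one\ \text{ for type }1 .
\end{equation}
If the twin is in position $j+1$, then $1\le j\le 2n-2$ and
\begin{equation}\label{EQ_ROW}
\text{row }a\text{ of }\Omega\text{ is }z+\xi_j .
\end{equation}
We say that $a$ is \emph{anchored} at this time if its twin immediately follows the marker, that is, if $\xi_j=\mu$.

\begin{lemm}\label{LEM_ANCHOR}
If $a$ immediately follows the marker at time $i$, then $a$ is anchored at the first time $i'\ge i$ at which it wins the next move.
\end{lemm}

\begin{proof}
The occurrence that follows the marker is never at an end of the word, so it is never moved. A loser is inserted between it and the marker only when it is the twin of the winner.
\end{proof}

\subsection{The Algorithm}

Fix a time $s$ in $\gamma_2$ and a time $T$ in $\gamma_{2n+3}$. For each letter $a$, let $t(a)\ge T$ be the first time at which $a$ wins the next move. It lies in $\gamma_{2n+3}\gamma_{2n+4}$. The idea is to guess which letter is anchored. A correct guess gives one column of $\Omega$ with an error of at most $1$ in each entry, and the error does not grow when we go back along the path.

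\begin{algo}\label{ALG_ZORICH}
For each $a\in\AAA$ do the following, abandoning $a$ if a step cannot be carried out.
\begin{enumerate}
\item At time $t(a)$, let $\lambda$ be the vector $e_a$ and let $z$ be the covector \eqref{EQ_Z}. Put $m=-z\cdot\lambda$. Compute $\lambda$ and $z$ at times $0,\dots,s$.
\item For $i=1,\dots,s$, let $w$ win the $i$th Zorich move. Put $\varepsilon=1$ for type $0$ and $\varepsilon=-1$ for type $1$.
\begin{enumerate}
\item Using the values at time $i-1$, put $c=\varepsilon(|\lambda|-\lambda_w/2)$. Let $\nu+1$ count how many of the two numbers $c$ and $-z_w-c$ are less than $m$. Put $\delta=-z_w-\nu$.
\item Using the values at time $i$, add to each stored midpoint of a letter other than $w$ the least nonnegative integer multiple of $\delta$ that brings it into $(-|\lambda|,|\lambda|)$. Then store $c'=\varepsilon(|\lambda|-\lambda_w/2)$ and $\delta-c'$ as the midpoints of $w$, replacing any earlier ones.
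\end{enumerate}
\item Sort the $2n$ stored midpoints together with $m$, which stands for the marker, to get a marked word. Undo the first $s$ Zorich moves. Return the resulting word if it starts a path with the given matrices.
\end{enumerate}
\end{algo}

\begin{lemm}\label{LEM_CORRECT}
Suppose that $W$ starts a path with the given matrices, and that $a$ is anchored in this path at time $t(a)$. Then the pass of Algorithm \ref{ALG_ZORICH} for $a$ returns $W$.
\end{lemm}

\begin{proof}
At time $t(a)$, antisymmetry and \eqref{EQ_ROW} give
\[
\Omega\lambda=-z-\mu .
\]
By Lemma \ref{LEM_TRANSPORT}(3) this holds at all times. Since $\lambda\cdot\Omega\lambda=0$, the marker is at $\mu\cdot\lambda=m$. The subpaths $\gamma_3,\dots,\gamma_{2n+2}$ lie between times $s$ and $t(a)$. By Lemma \ref{LEM_POS}, all entries of $\lambda$ are therefore at least $4$ up to time $s$.

At time $i-1$, the occurrence of $w$ at the end of the word has midpoint $c$. So its twin has midpoint $-z_w-\mu_w-c$. This midpoint is at distance at least $2$ from $m$, and $|\mu_w|\le1$. Hence it lies on the same side of $m$ as $-z_w-c$. Now $\mu_w+1$ is the number of occurrences of $w$ before the marker. It follows that $\nu=\mu_w$ and $\delta=(\Omega\lambda)_w$. This entry does not change during the Zorich move, so the midpoints stored for $w$ are its true midpoints at time $i$.

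Consider an occurrence of another letter, say for type $0$, and let $L$ be the value of $|\lambda|$ at time $i$. Each time the occurrence loses, its midpoint is less than $-L$ and is then increased by $\delta>0$. At time $i$ the midpoint lies in $(-L,L)$. So step 2(b) updates it correctly. Type $1$ is symmetric.

Every letter wins before time $s$. Step 3 therefore finds the true word at time $s$, and by (P2) it recovers $W$.
\end{proof}

\subsection{Main Theorem and Proof}

It remains to show that only one guess can succeed. Superscripts indicate which of two paths is meant.

\begin{lemm}\label{LEM_SAME}
Suppose that $W$ and $V$ both start paths with the given matrices and types. If $a$ is anchored for $W$ at time $t(a)$, then it is also anchored for $V$ at that time.
\end{lemm}

\begin{proof}
Suppose not. At time $t(a)$, let the twin of $a$ be in position $j+1$ for $V$. Then $\xi_j^V=\mu^V\pm r$, where $r$ is a nonzero vector of nonnegative integers. By \eqref{EQ_ROW}, row $a$ of $\Omega^W-\Omega^V$ is $\mu^W-\mu^V\mp r$. Let $r$ evolve as a covector.

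Let $\tau$ be the vector that equals, at time $t(a)$, $-e_a$ if the next move has type $0$ and $e_a$ if it has type $1$. At that time every cut of $\tau$, in either word, is $0$ or $1$. This has two consequences at all later times. First, the constants $\mu^W\cdot\tau$ and $\mu^V\cdot\tau$ are at most $1$. Second, all cuts of $\tau$ are nonnegative. Indeed, each entry of $\Omega\tau$ is a sum of two cuts, so this follows by induction from Lemma \ref{LEM_TRANSPORT}(2).

Put $d=(\Omega^W-\Omega^V)\tau$. By antisymmetry,
\[
d=\pm(\mu^W-\mu^V)\pm r
\]
at time $t(a)$, for some choice of signs. All terms evolve as covectors, so this holds with the same signs at all later times. The entries of $\mu^W-\mu^V$ have absolute value at most $2$. After $\gamma_{2n+5}\cdots\gamma_{4n+4}$, the entries of $r$ are at least $4$, by Lemma \ref{LEM_POS}. So from then on, either all entries of $d$ are always at least $2$, or all are always at most $-2$.

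Apply Lemma \ref{LEM_ANCHOR} at a time in $\gamma_{4n+5}$. Since every letter wins in $\gamma_{4n+6}$, we obtain a time in $\gamma_{4n+5}\gamma_{4n+6}$ at which some letter $b$ is anchored for $W$. At that time, by \eqref{EQ_ROW}, the entry $d_b$ equals $\mu^W\cdot\tau$ minus a cut of $\tau$ for $V$. So $d_b\le1$. Exchanging $W$ and $V$, we likewise find a time in $\gamma_{4n+5}\gamma_{4n+6}$ at which some entry of $d$ is at least $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
Let $W$ and $V$ be marked words that start paths with the given matrices and types. Let $a$ follow the marker at time $T$ in the path of $W$. By Lemmas \ref{LEM_ANCHOR} and \ref{LEM_SAME}, $a$ is anchored for both paths at time $t(a)$. By Lemma \ref{LEM_CORRECT}, the pass for $a$ returns both $W$ and $V$. Hence $W=V$, and Algorithm \ref{ALG_ZORICH} finds this word.

A Zorich move cyclically rotates the letters on one side of the twin. It has fewer than $2n$ steps if the marker lies on that side. So it can be made, undone or checked with polynomially many operations in $n$, whatever its length. The rest of the algorithm is visibly polynomial in $n$ and $N$.
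\end{proof}

\section{Sharpness}\label{SEC_SHARP}

\subsection{The Number of Complete Subpaths}

Fickenscher \cite[Theorem 4.1]{F23} proved that for each $n\ge8$ there is a $(\lfloor\log_2n\rfloor-1)$-complete Rauzy path of IETs whose matrices do not determine the initial permutation up to inverse. IETs are linear involutions. So the least $C$ for which Main Theorem \ref{M1} holds satisfies
\[
\lfloor\log_2n\rfloor\le C\le\lceil\log_2(n-2)\rceil+4\le\lfloor\log_2n\rfloor+5\qquad(n\ge8).
\]

\subsection{Flips}

A linear involution with flips is described by a marked word, a set $F$ of flipped letters, and lengths. A move whose winner is not in $F$ is as before. If the winner is in $F$, its isometry has the opposite orientation. The loser is then inserted on the other side of the twin. Its own isometry is composed with that of the winner, so its membership in $F$ is reversed. The matrix is still $I+e_we_\ell^T$. Property (P1) still holds, and hence so does Lemma \ref{LEM_POS}.

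\begin{proof}[Proof of Main Theorem \ref{M3}]
Start from the word $bbxyy{*}xacac$, once with $F=\{b\}$ and once with $F=\{a,b\}$. The table shows fifteen moves, with the losers listed in order, and the state reached after each line.
\[
\begin{array}{ccl|ll|ll}
\text{type}&\text{winner}&\text{losers}&\text{first word}&F&\text{second word}&F\\\hline
&&&bbxyy{*}xacac&b&bbxyy{*}xacac&a,b\\
1&b&c&bcbxyy{*}xaca&b,c&bcbxyy{*}xaca&a,b,c\\
0&a&b,c&bxyy{*}xbcaca&b,c&bxyy{*}xacbca&a\\
1&b&a,c&bxyy{*}xacbca&a,b&bxyy{*}xacbca&a\\
0&a&b&xyy{*}xabcbca&a&xyy{*}xabcbca&a,b\\
1&x&a&xyy{*}xaabcbc&a&xyy{*}xaabcbc&a,b\\
0&c&x&yy{*}xaabxcbc&a&yy{*}xaabxcbc&a,b\\
1&y&c,b,c&yycbc{*}xaabx&a&yycbc{*}xaabx&a,b\\
0&x&y,y&cbc{*}yyxaabx&a&cbc{*}yyxaabx&a,b\\
1&c&x,b&cbcbx{*}yyxaa&a&cbcbx{*}yyxaa&a,b
\end{array}
\]
The last line is obtained from the first by reversing the words and exchanging $a$ and $b$. Applying this symmetry to the whole table gives fifteen more moves, which lead back to the first line. So the two initial data lie on loops with the same winners and losers, and every letter wins in these loops.

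Let $B$ be the product of the thirty matrices. By Lemma \ref{LEM_POS}, $B^{10}$ is positive. So $B\lambda=\alpha\lambda$ for some positive $\lambda$ and some $\alpha>1$. Let $\lambda$ evolve as a vector along the repeated loop. It stays positive, so at each move the winner is longer than the loser.

Each move shortens both rows by the length of the loser, so the difference between the lengths of the rows is constant. One loop divides this difference by $\alpha$, so it is zero. Hence $\lambda$ defines a linear involution for each of the two initial data, and Rauzy induction follows the loop forever in both cases. One has one flip and the other has two.
\end{proof}

The third line of the table shows that the underlying words can also differ. Starting the loop there gives an example in which even the generalized permutations disagree.

\section{Conclusions}

The generalized permutation of a linear involution without flips can be decoded from finitely many Rauzy or Zorich matrices, and this fails once flips are allowed. Two quantitative problems remain. For Rauzy matrices we have located the threshold only up to an additive error of $5$. For Zorich matrices it lies between $\lfloor\log_2n\rfloor$ and $4n+6$, and we do not know its order of growth. By Example \ref{EX_UNMARKED}, a proof of a logarithmic bound would have to use the marker.

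\end{document}
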